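# Shape theory and ideals of the free $C^*$-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every separable unital $C^*$-algebra is a quotient of the free $C^*$-algebra on countably many contractions. We show that, for presentations in general position, two ideals of relations are isomorphic if and only if the quotients are shape equivalent. This is a noncommutative version of Chapman's complement theorem. It yields an explicit class of non-exact residually finite-dimensional algebras which meets every $E$-equivalence class and in which $KK$-equivalent algebras are isomorphic. It also determines when the unitization of an ideal of relations is itself free.

## 1. Introduction

The free $C^*$-algebra, denoted here by $\mathcal Q$, is the universal unital $C^*$-algebra generated by a sequence of contractions $x_1,x_2,\dots$. Goodearl and Menal [9] proved that it is residually finite-dimensional (RFD). Pestov [15] extended this to the free $C^*$-algebra $C^*\langle X\rangle$ on any operator space $X$; the algebra $\mathcal Q$ is $C^*\langle \ell_1\rangle$. He also showed that the abelianization of the free $C^*$-algebra on an infinite-dimensional separable normed space is the algebra of continuous functions on the Hilbert cube, and he asked when two free $C^*$-algebras are isomorphic. They are not all alike: by work of Ozawa [13], some have the local lifting property and some do not.

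One may thus view $\mathcal Q$ as a noncommutative Hilbert cube, its quotients as closed subsets, and its ideals as their complements. For the ordinary cube, a central theorem of Chapman [5] says that two $Z$-sets have homeomorphic complements exactly when they have the same shape. Effros and Kaminker [8] and Blackadar [3] carried shape theory over to $C^*$-algebras. Dadarlat [7] identified shape equivalence with the asymptotic homotopy equivalence that underlies the $E$-theory of Connes and Higson [6].

The purpose of this paper is to prove Chapman's theorem for all separable unital $C^*$-algebras. Call a surjection $q\colon\mathcal Q\to A$ a *free presentation* if every $q(x_i)$ has norm less than one and infinitely many of them are zero. Its kernel $R(A)$ depends only on $A$, up to an automorphism of $\mathcal Q$. Our main result, Theorem 5.1, is that

$$R(A)\cong R(B)\quad\Longleftrightarrow\quad A\text{ and }B\text{ are shape equivalent.}$$

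No nuclearity, exactness or universal coefficient theorem (UCT) is assumed.

A theorem of Kirchberg and Phillips [11, 16] represents each $KK$-equivalence class of separable nuclear algebras by a unique stable Kirchberg algebra. We obtain a counterpart for all separable algebras, with $E$-equivalence classes represented by ideals of $\mathcal Q$. We also show that the subalgebra $\mathbb C1+R(A)$ is isomorphic to $\mathcal Q$ if and only if $A$ has the shape of a point. The UCT problem becomes a question about the freeness of such subalgebras.

The back-and-forth scheme of the proof is Chapman's, and Theorem 3.1 adapts a device of Klee [12]. The difficulty is that a representation of $\mathcal Q$ can be close to $A$ on some vectors and far from it on others, so automorphisms cannot be patched together from local pieces. We construct them by integrating polynomial vector fields cut off by quasicentral approximate units. Related cutoffs occur in Pedersen's work on lifting derivations [14].

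Except for ideals, and where stated otherwise, $C^*$-algebras are nonzero, separable and unital, and morphisms are unital $*$-homomorphisms. A *polynomial* is a $*$-polynomial in the generators $x_i$.

## 2. Preliminaries

A morphism $\mathcal Q\to D$ is the same thing as a sequence of contractions in $D$. Under this identification, pointwise convergence on $\operatorname{Hom}(\mathcal Q,D)$ is the product topology. Convex combinations of morphisms are taken generator by generator. Any two morphisms are joined by a segment, and each morphism has a base of convex neighbourhoods.

If $q\colon\mathcal Q\to B$ is onto, every path in $\operatorname{Hom}(\mathcal Q,B)$ lifts to a path in $\operatorname{Hom}(\mathcal Q,\mathcal Q)$, and the lifts of its endpoints may be prescribed. To see this, lift each coordinate by a continuous section of $q$ and correct the endpoints by an affine function with values in $\ker q$. Then apply $y\mapsto y\max(1,|y|)^{-1}$, which fixes contractions.

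For $\|b\|<1$ the Möbius transformation

$$m_b(z)=(1-bb^*)^{-1/2}(z+b)(1+b^*z)^{-1}(1-b^*b)^{1/2}$$

is a bijection of the closed unit ball, with inverse $m_{-b}$, and $m_b(0)=b$ [10]. Let $S\subset\mathbb N$. For each $k\in S$, let $b_k$ be an element of norm less than one in the unital $C^*$-subalgebra generated by $\{x_i:i\notin S\}$. Then

$$x_k\mapsto m_{b_k}(x_k)\quad(k\in S),\qquad x_i\mapsto x_i\quad(i\notin S)\tag{2.1}$$

defines an automorphism of $\mathcal Q$.

Every closed ideal $I\subset\mathcal Q$ has an approximate unit $(e_\lambda)$ of positive contractions that is *quasicentral*: $\|[e_\lambda,y]\|\to0$ for all $y\in\mathcal Q$ [1, 2]. As for any approximate unit, $\|(1-e_\lambda)y\|\to\|y+I\|$.

We next write the asymptotic morphisms of [6] in terms of $\mathcal Q$. Fix a surjection $q_A\colon\mathcal Q\to A$ with kernel $J_A$. A unital asymptotic morphism from $A$ to $D$ is a morphism
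$$A\to C_b([1,\infty),D)/C_0([1,\infty),D).$$
Since contractions lift, it is represented by a continuous path $f_t\in\operatorname{Hom}(\mathcal Q,D)$, $t\ge1$, such that $f_t(j)\to0$ for all $j\in J_A$. Conversely, every such path defines an asymptotic morphism. For each compact $C\subset\mathcal Q$ and each $\eta>0$,

$$\|f_t(y)\|\le\|q_A(y)\|+\eta\quad\text{for all }y\in C\text{ and all large }t.\tag{2.2}$$

The identity of $A$ is represented by the constant path $q_A$. A homotopy is an asymptotic morphism into $C([0,1],D)$. Two paths whose difference tends to zero pointwise are homotopic through segments.

Suppose that $f_t$ represents a morphism from $A$ to $B$, and that $g_s$ represents one from $B$ to $D$, relative to a surjection $q_B$. Choose a path $\tilde f_t\in\operatorname{Hom}(\mathcal Q,\mathcal Q)$ with $q_B\tilde f_t=f_t$. The composite is represented by $g_{s(t)}\tilde f_t$, for any continuous function $s(t)$ that grows fast enough. This agrees with the definition in [6], because $g_s$ tends to zero uniformly on compact subsets of $\ker q_B$.

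**Theorem 2.1 (Dadarlat [7]).** *Two separable $C^*$-algebras, unital or not, are shape equivalent in the sense of [3] if and only if there are asymptotic morphisms between them whose two composites are homotopic to the identities.* ∎

For unital algebras, these asymptotic morphisms and homotopies are automatically unital. Indeed, a projection homotopic to $1$ equals $1$. So each composite is unital, and hence so is its second factor.

## 3. Free presentations

Every $A$ has a free presentation: take a generating sequence of elements of norm at most $1/2$ and interlace it with zeros.

**Theorem 3.1.** *If $q,q'$ are free presentations of $A$, then $q'=q\alpha$ for some automorphism $\alpha$ of $\mathcal Q$.*

*Proof.* After permuting the generators, we may assume that $q$ vanishes on the even ones and $q'$ on the odd ones. Let $q''$ agree with $q$ on the odd generators and with $q'$ on the even ones.

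The subalgebra generated by the odd generators is mapped onto $A$ by $q$. For even $k$, choose $b_k$ in this subalgebra with $\|b_k\|<1$ and $q(b_k)=q'(x_k)$. The automorphism $\mu$ given by (2.1) satisfies $q\mu=q''$. By symmetry, $q'\mu'=q''$ for some automorphism $\mu'$. ∎

We call the kernel $R(A)$ of a free presentation the *ideal of relations* of $A$.

**Proposition 3.2.** *The algebra $R(A)$ is RFD. Every separable unital $C^*$-algebra is a quotient of it; in particular it is not exact.*

*Proof.* Subalgebras of $\mathcal Q$ are RFD by [9, 15]. Choose a generator $x_k\in R(A)$. Given $D$, send $x_k$ to $1$ and the other generators to a generating sequence of contractions in $D$. The image of $R(A)$ is an ideal of $D$ containing $1$. Finally, exactness passes to quotients [11]. ∎

## 4. Automorphisms of the free $C^*$-algebra

By a *smooth expression* we mean a formal $*$-polynomial in the generators and in symbols $g(h)$, where $h$ is a self-adjoint polynomial and $g\in C_c^\infty(\mathbb R)$ is real. A smooth expression $a$ has a value $a(y)$ at any sequence $y$ in any $C^*$-algebra. This value depends on finitely many terms of $y$ and is preserved by morphisms. It is Lipschitz on bounded sets, since

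$$\|g(h)-g(h')\|\le\|h-h'\|\int|s\,\hat g(s)|\,ds$$

for self-adjoint $h,h'$. We also write $a$ for the element $a(x)\in\mathcal Q$.

Given smooth expressions $a=(a_1,\dots,a_n)$, consider the differential equation

$$\dot y_i=a_i(y)-y_i\,a_i(y)^*\,y_i\quad(i\le n),\qquad \dot y_i=0\quad(i>n).\tag{4.1}$$

Let $\delta_a$ be the $*$-derivation from polynomials to $\mathcal Q$ with $\delta_a(x_i)=a_i-x_ia_i^*x_i$ for $i\le n$ and $\delta_a(x_i)=0$ for $i>n$.

**Lemma 4.1.** *There is a one-parameter group $(\beta^a_u)$ of automorphisms of $\mathcal Q$ with the following properties.*

1. *For each $\psi\colon\mathcal Q\to D$, the sequence $(\psi\beta^a_u(x_i))_i$ is the unique solution of (4.1) with initial value $(\psi(x_i))_i$.*
2. *For each polynomial $p$, we have $\frac d{du}\beta^a_u(p)=\beta^a_u(\delta_a(p))$. Hence $\|\beta^a_u(p)-p\|\le|u|\,\|\delta_a(p)\|$.*

*Proof.* Local solutions exist and are unique by the Lipschitz property. Suppose that $\dot y=c-yc^*y$, where $c$ is a piecewise continuous function of $u$, and put $k=1-y^*y$. Then

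$$\dot k=-kc^*y-y^*ck.$$

Hence $k(u)=w(u)^*k(0)w(u)$, where $\dot w=-wc^*y$ and $w(0)=1$. So a solution that starts at a contraction remains a contraction.

It follows that solutions of (4.1) starting at sequences of contractions exist for all $u\in\mathbb R$. The solution starting at $(x_i)$ defines endomorphisms $\beta^a_u$. Morphisms carry solutions to solutions, which gives property 1. Applying it with $\psi=\beta^a_v$ gives the group law. Property 2 is the Leibniz rule. ∎

**Lemma 4.2.** *Let $I\subset\mathcal Q$ be a closed ideal. Every positive contraction $e\in I$ is a limit of smooth expressions $g(h)$ such that $0\le g\le1$ and, for some $\eta>0$,*

$$\|h+I\|<\eta,\qquad g=0\text{ on }[-2\eta,2\eta].$$

*These elements belong to $I$.*

*Proof.* Given a small $\eta$, choose a self-adjoint polynomial $h$ with $\|h-e\|<\eta$. Choose $g$ with $0\le g\le 1$, vanishing on $[-2\eta,2\eta]$, and with $|g(s)-s|\le4\eta$ on $[-\eta,1+\eta]$. Then $\|g(h)-e\|\le5\eta$, and $g(h+I)=0$. ∎

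Let $F\subset\mathcal Q$ be finite and $\varepsilon>0$. Call a morphism $\psi$ *$(F,\varepsilon)$-small* if $\|\psi(j)\|<\varepsilon$ for all $j\in F$. Write $\psi\sim_{F,\varepsilon}\psi'$ if the two morphisms are joined by a path of $(F,\varepsilon)$-small morphisms.

The next theorem is the main tool of the paper. It takes the place of the isotopy extension theorem for the Hilbert cube.

**Theorem 4.3.** *Let $q$ be a free presentation of $A$, and let $\psi\colon\mathcal Q\to A$ satisfy $q\sim_{F,\varepsilon}\psi$. For every neighbourhood $W$ of $\psi$ there is an automorphism $\beta$ of $\mathcal Q$ such that*

$$q\beta\in W,\qquad \|\beta(j)-j\|<4\varepsilon\quad(j\in F).$$

*Proof.* Let $(\psi_u)_{0\le u\le1}$ be a path of $(F,\varepsilon)$-small morphisms from $q$ to $\psi$. Approximate the elements of $F$ by polynomials, to within less than $\varepsilon/2$ and so closely that the path remains small. It then suffices to treat a set $F$ of polynomials and to obtain the bound $3\varepsilon$.

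Choose $n$ so that $F$ involves only $x_1,\dots,x_n$, and so that $W$ contains all morphisms sufficiently close to $\psi$ on these generators.

*Step 1: following the path by a flow.* For $i\le n$, approximate the path $\psi_u(x_i)$ uniformly by a piecewise linear path $y_i(u)$ in the open unit ball, with $y_i(0)=q(x_i)$. This is possible because $\|q(x_i)\|<1$. The real-linear map $c\mapsto y_i(u)c^*y_i(u)$ has norm less than one. So there is a piecewise continuous function $c_i\colon[0,1]\to A$ with

$$\dot y_i=c_i-y_ic_i^*y_i.\tag{4.2}$$

Approximate each $c_i$ uniformly by a step function, with value $c_{il}$ on $[u_{l-1},u_l]$, where $0=u_0<\dots<u_m=1$. By Gronwall's inequality, the corresponding solution of (4.2) with initial value $q(x_i)$ is still as close as we wish to $\psi_u(x_i)$.

Choose $M>\max\|c_{il}\|$ and distinct indices $k(i,l)>n$ with $q(x_{k(i,l)})=0$. The remaining generators generate a subalgebra that $q$ maps onto $A$. Hence (2.1) provides an automorphism $\gamma$ fixing $x_1,\dots,x_n$, with

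$$q\gamma(x_{k(i,l)})=c_{il}/M.$$

Put $a^l=(Mx_{k(1,l)},\dots,Mx_{k(n,l)})$, and define

$$\Phi_0=q\gamma,\qquad \Phi_u=\Phi_{u_{l-1}}\beta^{a^l}_{u-u_{l-1}}\quad(u_{l-1}\le u\le u_l).$$

These flows fix all generators with index greater than $n$. Therefore $\Phi_u(x_i)$, for $i\le n$, is the solution of (4.2) with the step coefficients. If our approximations are fine enough, then $\Phi_1\in W$ and every $\Phi_u$ is $(F,\varepsilon)$-small.

*Step 2: making $F$ almost constant along the trajectory.* We claim that for each $j\in F$ there is a polynomial $p_j$ with

$$\|p_j-j\|<\varepsilon,\qquad \|\Phi_u(\delta_{a^l}(p_j))\|<\varepsilon\quad(1\le l\le m,\ u_{l-1}\le u\le u_l).\tag{4.3}$$

Let $I=\bigcap_u\ker\Phi_u$. Then $\|j+I\|=\max_u\|\Phi_u(j)\|<\varepsilon$. By Lemma 4.2 there are $g,h,\eta$ as in that lemma with $\|j-jg(h)\|<\varepsilon$. In particular $\|\Phi_u(h)\|<\eta$ for all $u$.

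Consider the union of the interval $[-\|h\|,\|h\|]$ and the disc $|\zeta|\le2\eta$. On this set take the function equal to $g$ on the interval and to zero on the disc. By Mergelyan's theorem it is a uniform limit of complex polynomials $P$ in one variable. For these, $P(h)\to g(h)$. Moreover,

$$\Phi_u(P(h))=\frac1{2\pi i}\oint_{|\zeta|=2\eta}P(\zeta)\,(\zeta-\Phi_u(h))^{-1}\,d\zeta .$$

So $\Phi_u(P(h))$ and its derivative in $u$ tend to zero uniformly on each interval $[u_{l-1},u_l]$. On that interval, $\frac d{du}\Phi_u(p)=\Phi_u(\delta_{a^l}(p))$ for every polynomial $p$. Thus $p_j=jP(h)$ satisfies (4.3) for a suitable $P$.

*Step 3: cutting off the flow.* Fix $l$, and let $I_l$ be the intersection of the kernels of $\Phi_u$ for $u_{l-1}\le u\le u_l$. By Lemma 4.2, this ideal has a quasicentral approximate unit $(e_\lambda)$ consisting of smooth expressions. Put

$$b^\lambda=\big((1-e_\lambda)a^l_1,\dots,(1-e_\lambda)a^l_n\big).$$

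Quasicentrality gives

$$\|\delta_{b^\lambda}(p)-(1-e_\lambda)\delta_{a^l}(p)\|\to0,$$

first for $p=x_i$ and $p=x_i^*$, and then for every polynomial by the Leibniz rule. By (4.3),

$$\lim_\lambda\|\delta_{b^\lambda}(p_j)\|=\|\delta_{a^l}(p_j)+I_l\|<\varepsilon .$$

Fix $\lambda$ so that $\|\delta_{b^\lambda}(p_j)\|<\varepsilon$ for all $j\in F$, and let $\beta_l=\beta^{b^\lambda}_{u_l-u_{l-1}}$. Then

$$\|\beta_l(p_j)-p_j\|<(u_l-u_{l-1})\varepsilon .$$

Since $\Phi_u(e_\lambda)=0$ on $[u_{l-1},u_l]$, the trajectory $(\Phi_u(x_i))_i$ also solves (4.1) for $b^\lambda$ on this interval. By uniqueness, $\Phi_{u_{l-1}}\beta_l=\Phi_{u_l}$.

Let $\beta'=\beta_1\cdots\beta_m$. We have $\Phi_0\beta'=\Phi_1$ and $\|\beta'(p_j)-p_j\|<\varepsilon$, so $\|\beta'(j)-j\|<3\varepsilon$. As $\gamma$ fixes $F$, the automorphism $\beta=\gamma\beta'$ has the required properties. ∎

## 5. The complement theorem

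We can now prove our main result.

**Theorem 5.1.** *Let $A$ and $B$ be separable unital $C^*$-algebras. Then $R(A)\cong R(B)$ if and only if $A$ and $B$ are shape equivalent.*

The two implications are the following two propositions.

**Proposition 5.2.** *If $A$ and $B$ are shape equivalent, then $R(A)\cong R(B)$.*

*Proof.* Let $q_A,q_B$ be free presentations, with kernels $J_A,J_B$. By Theorem 2.1 there are paths $f_t\colon\mathcal Q\to B$ and $g_s\colon\mathcal Q\to A$ representing mutually inverse asymptotic morphisms. Fix a lift $\tilde f_t$ of $f_t$.

For each finite $F\subset J_A$ and $\varepsilon>0$ there is $T(F,\varepsilon)$ such that, for $t\ge T(F,\varepsilon)$, the morphism $f_t$ is $(F,\varepsilon)$-small and

$$g_s\tilde f_t\sim_{F,\varepsilon}q_A\quad\text{for all sufficiently large }s.\tag{5.1}$$

Indeed, by (2.2) we may choose $s(t)$ growing so fast that it represents the composite and that
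$$\|g_s\tilde f_t(j)\|\le\|f_t(j)\|+1/t\qquad(s\ge s(t),\ j\in F).$$
The homotopy from the composite to the identity gives (5.1) for $s=s(t)$ and large $t$. Increasing $s$ then keeps the morphism small.

Call an automorphism $\theta$ of $\mathcal Q$ *$(F,\varepsilon)$-good for $f$* if $q_B\theta\sim_{F,\varepsilon}f_t$ for some $t\ge T(F,\varepsilon)$. For finite $G\subset J_B$ and $\kappa>0$, define $T'(G,\kappa)$ and *$(G,\kappa)$-good for $g$* symmetrically.

*Claim.* If $\theta$ is $(F,\varepsilon)$-good for $f$, then for every $(G,\kappa)$ there is an automorphism $\theta'$, which is $(G,\kappa)$-good for $g$, with
$$\|\theta'\theta(j)-j\|<4\varepsilon\qquad(j\in F).$$
The same holds with the roles of $f$ and $g$ exchanged.

To prove this, lift a small path from $q_B\theta$ to $f_t$ to a path $H_u\in\operatorname{Hom}(\mathcal Q,\mathcal Q)$ from $\theta$ to $\tilde f_t$. By (2.2), for large $s$ all the morphisms $g_sH_u$ are $(F,\varepsilon)$-small. Together with (5.1), this gives

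$$g_s\theta\sim_{F,\varepsilon}g_s\tilde f_t\sim_{F,\varepsilon}q_A .$$

Fix such an $s$ with $s\ge T'(G,\kappa)$. The $(G,\kappa)$-small morphisms form an open set containing $g_s$, and hence contain a convex neighbourhood of $g_s$. Therefore

$$W=\{\psi:\ \psi\theta^{-1}\sim_{G,\kappa}g_s\}$$

is a neighbourhood of $g_s\theta$. Theorem 4.3 gives an automorphism $\beta$ with $q_A\beta\in W$ and $\|\beta(j)-j\|<4\varepsilon$ on $F$. Take $\theta'=\beta\theta^{-1}$. This proves the claim.

Fix dense sequences in $J_A$ and $J_B$, and put $\varepsilon_n=2^{-n}$. We construct automorphisms $\theta_n$ and finite sets $F_n$. For even $n$ we will have $F_n\subset J_A$, with $\theta_n$ being $(F_n,\varepsilon_n)$-good for $f$. For odd $n$ we will have $F_n\subset J_B$, with $\theta_n$ being $(F_n,\varepsilon_n)$-good for $g$.

Start with $F_0=\varnothing$ and $\theta_0=\mathrm{id}$, which is good because any two morphisms are joined by a segment. Suppose that $n$ is even; the odd case is symmetric. For $j\in F_n$,

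$$\operatorname{dist}(\theta_n(j),J_B)=\|q_B\theta_n(j)\|<\varepsilon_n .\tag{5.2}$$

Let $F_{n+1}\subset J_B$ contain the first $n$ terms of the dense sequence and, for each $j\in F_n$, an element $j'$ with $\|\theta_n(j)-j'\|<\varepsilon_n$. The claim provides $\theta_{n+1}$ with

$$\|\theta_{n+1}\theta_n(j)-j\|<4\varepsilon_n\qquad(j\in F_n).\tag{5.3}$$

For $j\in F_n$ we now have $\|\theta_{n+1}(j')-j\|<5\varepsilon_n$. Applying (5.3) at stage $n+1$ to $j'$, we obtain

$$
\begin{aligned}
\|\theta_{n+2}(j)-\theta_n(j)\|
&\le\|j-\theta_{n+1}(j')\|+\|\theta_{n+2}\theta_{n+1}(j')-j'\|+\|j'-\theta_n(j)\|\\
&<8\varepsilon_n .
\end{aligned}
$$

Each term of the dense sequence in $J_A$ lies in $F_n$ for all large even $n$, and the $\theta_n$ are isometric. So $\theta_{2n}$ converges pointwise on $J_A$ to a $*$-homomorphism $\Theta$. By (5.2), it takes values in $J_B$. Likewise $\theta_{2n+1}$ converges on $J_B$ to a $*$-homomorphism $\Theta'\colon J_B\to J_A$. By (5.3), the maps $\Theta$ and $\Theta'$ are mutually inverse. ∎

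For use in Section 6, we prove the converse for a wider class of surjections.

**Proposition 5.3.** *Let $q_A\colon\mathcal Q\to A$ and $q_B\colon\mathcal Q\to B$ be surjections, each of which sends infinitely many generators to scalars. If their kernels $J_A,J_B$ are isomorphic, then $A$ and $B$ are shape equivalent.*

*Proof.* Let $\Theta\colon J_A\to J_B$ be an isomorphism. Call $\psi\colon\mathcal Q\to D$ *$B$-full* if $1\in\psi(J_B)$. This is equivalent to asking that $\psi(J_B)$ contain an invertible element, so it is an open condition. Define *$A$-full* in the same way.

If $\psi$ is $B$-full, then $\psi\Theta$ maps $J_A$ onto the unital algebra $\psi(\mathcal Q)$. It therefore extends uniquely to an $A$-full morphism $\psi^\Theta\colon\mathcal Q\to D$. Explicitly,

$$\psi^\Theta(y)=\psi\Theta(yj)\,\psi\Theta(j)^{-1}$$

for any $j\in J_A$ such that $\psi\Theta(j)$ is invertible. This formula shows that $\psi\mapsto\psi^\Theta$ is continuous. By uniqueness,

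$$(\rho\psi)^\Theta=\rho\,\psi^\Theta\quad\text{for every }\rho\colon D\to D',\qquad(\psi^\Theta)^{\Theta^{-1}}=\psi .$$

Thus $\Theta$ turns paths of $B$-full morphisms tending to zero on $J_B$ into paths of $A$-full morphisms tending to zero on $J_A$. It does the same for homotopies through such paths.

Let $K$ be an infinite set of indices for which $q_B(x_k)=\lambda_k$ is a scalar. Choose continuous functions $\lambda_k(t)$ with values in the closed unit disc such that
$$0<|\lambda_k(t)-\lambda_k|\le1/t.$$
A morphism sending some $x_k$, $k\in K$, to $\lambda_k(t)$ is $B$-full, because $x_k-\lambda_k\in J_B$.

Fix $k_0\in K$. Let $p_t$ be the endomorphism of $\mathcal Q$ that sends $x_{k_0}$ to $\lambda_{k_0}(t)$ and fixes the other generators. It is $B$-full, and $q_Bp_t\to q_B$. Define $p'_t$ in the same way for $A$.

*Claim.* If $\psi_t$ is a path of $B$-full morphisms tending to zero on $J_B$, then $\psi_t$ and $\psi_tp_t$ are homotopic through such paths.

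Fullness is open in the product topology. By compactness of bounded intervals, there is a continuous function $N(t)\ge k_0$ such that every morphism agreeing with $\psi_t$ on all $x_i$ with $i\le N(t)$ is $B$-full. Put
$$c_k(t)=\min(1,\max(0,k-N(t))).$$
Define $\psi'_t$ by

$$\psi'_t(x_k)=(1-c_k(t))\psi_t(x_k)+c_k(t)\lambda_k(t)\qquad(k\in K),$$

leaving the other values of $\psi_t$ unchanged. Join

$$\psi_t,\qquad\psi'_t,\qquad\psi'_tp_t,\qquad\psi_tp_t$$

by three successive segments. The first consists of $B$-full morphisms by the choice of $N(t)$. Along the second, $x_k$ has value $\lambda_k(t)$ for all $k\in K$ with $k\ge N(t)+1$. Along the third, $x_{k_0}$ has value $\lambda_{k_0}(t)$. So all these morphisms are $B$-full.

Since $\psi_t(x_k)\to\lambda_k$ for $k\in K$, their differences from $\psi_t$ tend to zero on each generator, uniformly along the segments. They therefore tend to zero on $J_B$, and the claim follows.

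Now put

$$f_t=(q_Bp_t)^\Theta,\qquad g_s=(q_Ap'_s)^{\Theta^{-1}} .$$

These paths represent asymptotic morphisms from $A$ to $B$ and from $B$ to $A$. The path $\tilde f_t=p_t^\Theta$ lifts $f_t$. Their composite is therefore represented by

$$g_{s(t)}\tilde f_t=(g_{s(t)}p_t)^\Theta .$$

By the claim, this is homotopic to $(g_{s(t)})^\Theta=q_Ap'_{s(t)}$, which tends to $q_A$. The other composite is handled symmetrically, and Theorem 2.1 applies. ∎

This completes the proof of Theorem 5.1. For some classes of algebras it shows that the ideal alone remembers the quotient.

**Corollary 5.4.** *If $A$ and $B$ are unital Kirchberg algebras, then $R(A)\cong R(B)$ if and only if $A\cong B$.*

*Proof.* A unital asymptotic homotopy equivalence of nuclear algebras gives a $KK$-equivalence preserving the class of the unit [6]. For unital Kirchberg algebras this implies isomorphism [11, 16]. ∎

Let $A$ now be any separable $C^*$-algebra, possibly non-unital or zero. Write $SA$ for its suspension and $\mathcal K$ for the compact operators, and put

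$$\mathcal R(A)=R\big((SA\otimes\mathcal K)^+\big),$$

where the superscript denotes adjoining a unit.

**Corollary 5.5.** *The RFD algebra $\mathcal R(A)$ is $E$-equivalent to $A$. For separable $A$ and $B$ the following are equivalent:*

1. *$\mathcal R(A)$ and $\mathcal R(B)$ are isomorphic;*
2. *$\mathcal R(A)$ and $\mathcal R(B)$ are homotopy equivalent;*
3. *$\mathcal R(A)$ and $\mathcal R(B)$ are $KK$-equivalent;*
4. *$A$ and $B$ are $E$-equivalent.*

*If $A$ and $B$ satisfy the UCT, these conditions hold exactly when $K_*(A)\cong K_*(B)$ as graded groups.*

*Proof.* Let $\chi$ be the character of $\mathcal Q$ obtained by composing the presentation with $(SA\otimes\mathcal K)^+\to\mathbb C$. The homotopy $x_i\mapsto(1-u)x_i+u\chi(x_i)1$ preserves $\ker\chi$ and contracts it. In the extension

$$0\to\mathcal R(A)\to\ker\chi\to SA\otimes\mathcal K\to0,$$

the boundary map is therefore an $E$-equivalence from $S^2A\otimes\mathcal K$ to $\mathcal R(A)$. Bott periodicity and stability give the first assertion [6].

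The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ follow. By the definition of $E$-theory, condition 4 says that $SA\otimes\mathcal K$ and $SB\otimes\mathcal K$ are asymptotically homotopy equivalent. So are their unitizations, and Theorem 5.1 gives condition 1. Finally, algebras satisfying the UCT are $KK$-equivalent when their $K$-groups are isomorphic [17]. ∎

## 6. Free $C^*$-subalgebras

Pestov [15] proved that an operator subspace $Y\subset X$ generates a copy of $C^*\langle Y\rangle$ inside $C^*\langle X\rangle$. The complement theorem settles the corresponding freeness question for ideals of relations.

**Theorem 6.1.** *The subalgebra $\mathbb C1+R(A)$ of $\mathcal Q$ is isomorphic to $\mathcal Q$ if and only if $A$ is shape equivalent to $\mathbb C$.*

*Proof.* We have $\mathbb C1+R(\mathbb C)=\mathcal Q$, so sufficiency follows from Proposition 5.2. Conversely, an isomorphism $\mathbb C1+R(A)\to\mathcal Q$ carries $R(A)$ onto the kernel of a character. A character sends every generator to a scalar, so Proposition 5.3 applies. ∎

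**Corollary 6.2.** *For all separable operator spaces $X$ and $Y$,*

$$R(C^*\langle X\rangle)\cong R(C^*\langle Y\rangle),\qquad \mathbb C1+R(C^*\langle X\rangle)\cong\mathcal Q .$$

*Proof.* The complete contractions $v\mapsto uv$ of $X$, $0\le u\le1$, show that $C^*\langle X\rangle$ is homotopy equivalent to $\mathbb C$. ∎

For example, let $N\subset\ell_1$ be a closed subspace that contains infinitely many basis vectors and is at distance less than one from each basis vector. Every separable Banach space is a quotient $\ell_1/N$ of this kind. By the universal properties, the ideal of $\mathcal Q$ generated by $N$ is $R(C^*\langle\ell_1/N\rangle)$. Its unitization is therefore free, whatever the space $\ell_1/N$ may be.

**Corollary 6.3.** *All separable nuclear $C^*$-algebras satisfy the UCT if and only if $\mathbb C1+\mathcal R(A)\cong\mathcal Q$ for every separable nuclear $A$, unital or not, with $K_*(A)=0$.*

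*Proof.* The first statement is equivalent to the assertion that every separable nuclear $A$ with $K_*(A)=0$ is $KK$-equivalent to zero [4, 17]. For nuclear algebras, $KK$-equivalence and $E$-equivalence coincide [6]. Since $\mathcal R(0)=R(\mathbb C)$, the result follows from Corollary 5.5 and Theorems 5.1 and 6.1. ∎

## 7. The commutative case

The character space of $\mathcal Q$ is the Hilbert cube $\overline{\mathbb D}^{\mathbb N}$. For a compact metrizable space $Z$, a free presentation of $C(Z)$ is an embedding of $Z$ in the product of the open discs, with infinitely many coordinates identically zero. Its image is a $Z$-set, and the abelianization of $R(C(Z))$ is $C_0(\overline{\mathbb D}^{\mathbb N}\setminus Z)$.

**Theorem 7.1.** *For nonempty compact metrizable spaces $Z$ and $Z'$, the following are equivalent:*

1. *$Z$ and $Z'$ have the same shape;*
2. *$R(C(Z))\cong R(C(Z'))$;*
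3. *the abelianizations of these two ideals are isomorphic.*

*Proof.* Spaces of the same shape have shape equivalent algebras of continuous functions [3]. So condition 1 implies condition 2 by Theorem 5.1, and condition 2 clearly implies condition 3. The remaining implication is part of Chapman's theorem [5]. ∎

## 8. Conclusion

We have not settled Pestov's problem of classifying the algebras $C^*\langle X\rangle$ themselves. By Theorem 3.1, two of them with separable generating spaces are isomorphic exactly when their ideals of relations are conjugate under $\operatorname{Aut}(\mathcal Q)$. Corollary 6.2 shows that these ideals are always isomorphic as algebras. The whole difficulty thus lies in their position inside $\mathcal Q$.

The proof of Proposition 5.3 attaches an asymptotic homotopy equivalence to each isomorphism of ideals of relations. This suggests a refinement of Theorem 5.1.

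**Problem 8.1.** Does every homotopy class of asymptotic homotopy equivalences from $A$ to $B$ arise in this way from an isomorphism $R(A)\to R(B)$? Can the algebras $R(A)$ be characterized without reference to $\mathcal Q$?

## References

1. C. A. Akemann and G. K. Pedersen, *Ideal perturbations of elements in $C^*$-algebras*, Math. Scand. **41** (1977), 117–139.
2. W. Arveson, *Notes on extensions of $C^*$-algebras*, Duke Math. J. **44** (1977), 329–355.
3. B. Blackadar, *Shape theory for $C^*$-algebras*, Math. Scand. **56** (1985), 249–275.
4. B. Blackadar, *$K$-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.
5. T. A. Chapman, *On some applications of infinite-dimensional manifolds to the theory of shape*, Fund. Math. **76** (1972), 181–193.
6. A. Connes and N. Higson, *Déformations, morphismes asymptotiques et $K$-théorie bivariante*, C. R. Acad. Sci. Paris Sér. I **311** (1990), 101–106.
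7. M. Dadarlat, *Shape theory and asymptotic morphisms for $C^*$-algebras*, Duke Math. J. **73** (1994), 687–711.
8. E. G. Effros and J. Kaminker, *Homotopy continuity and shape theory for $C^*$-algebras*, in Geometric Methods in Operator Algebras (Kyoto, 1983), Longman, 1986, 152–180.
9. K. R. Goodearl and P. Menal, *Free and residually finite-dimensional $C^*$-algebras*, J. Funct. Anal. **90** (1990), 391–410.
10. L. A. Harris, *Bounded symmetric homogeneous domains in infinite dimensional spaces*, Lecture Notes in Math. **364**, Springer, 1974, 13–40.
11. E. Kirchberg, *Exact $C^*$-algebras, tensor products, and the classification of purely infinite algebras*, Proc. Internat. Congress Math. (Zürich, 1994), Birkhäuser, 1995, 943–954.
12. V. L. Klee, *Some topological properties of convex sets*, Trans. Amer. Math. Soc. **78** (1955), 30–45.
13. N. Ozawa, *On the lifting property for universal $C^*$-algebras of operator spaces*, J. Operator Theory **46** (2001), 579–591.
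14. G. K. Pedersen, *Lifting derivations from quotients of separable $C^*$-algebras*, Proc. Nat. Acad. Sci. U.S.A. **73** (1976), 1414–1415.
15. V. G. Pestov, *Operator spaces and residually finite-dimensional $C^*$-algebras*, J. Funct. Anal. **123** (1994), 308–317; arXiv:funct-an/9302007.
16. N. C. Phillips, *A classification theorem for nuclear purely infinite simple $C^*$-algebras*, Doc. Math. **5** (2000), 49–114.
17. J. Rosenberg and C. Schochet, *The Künneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor*, Duke Math. J. **55** (1987), 431–474.
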